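\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\height}{height}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem*{thm-q}{Theorem}
\newtheorem*{cor-q}{Corollary}
\newtheorem*{quest-q}{Question}
\newtheorem*{quests-q}{Questions}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Cohen--Macaulayness for ordinary powers]
{Cohen--Macaulayness for ordinary powers of prime ideals and of ideals of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
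\subjclass[2020]{Primary 13H10, Secondary 13A30, 13D02, 14M10}
\keywords{Cowsik--Nori theorem, complete intersection, Cohen--Macaulay,
Gorenstein, symbolic powers, Segre variety}

\begin{abstract}
A squarefree monomial ideal is a complete intersection as soon as one of its
powers of exponent at least $3$ is Cohen--Macaulay. We show that no fixed
number of Cohen--Macaulay powers has this effect on general radical ideals.
For every $m\ge 2$ and every $c\ge 10^8m$ we construct a finite set of points
in $\PP^c$, in characteristic zero, whose ideal $I\subseteq R$ has the
following properties: $R/I,\ldots,R/I^m$ are Cohen--Macaulay, $R/I^{m+1}$ is
not, and $R/I$ is not even Gorenstein.
\par
The same holds for prime ideals of dimension one in regular local rings.
Hence any effective form of the Cowsik--Nori theorem needs a bound that grows
at least linearly with the height, which is the rate proposed by Huneke.
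\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

Let $R$ be a regular local ring or a polynomial ring over a field, and let $I$
be a radical ideal of $R$, homogeneous in the second case. If $I$ is a complete
intersection, then $R/I^{\ell}$ is Cohen--Macaulay for all $\ell\ge1$. Our
starting point is the classical converse.

\begin{thm-q}[Cowsik--Nori; see \cite{CN}]
If $R/I^{\ell}$ is Cohen--Macaulay for infinitely many $\ell$, then $I$ is a
complete intersection.
\end{thm-q}

This theorem does not say how many powers have to be examined. For an edge
ideal, Crupi, Rinaldo, Terai and Yoshida \cite{CRTY} showed that one exponent
$\ell\ge\height I$ is enough. Rinaldo, Terai and Yoshida then removed the
dependence on the height, and Terai and Trung extended their result to all
Stanley--Reisner ideals.

\begin{thm-q}[See {\cite[Theorem 3.8]{RTY}} and \cite{TT}]
Let $I$ be a squarefree monomial ideal. If $R/I^{\ell}$ is Cohen--Macaulay for
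some $\ell\ge3$, then $I$ is a complete intersection.
\end{thm-q}

Recently H\`a and Minh \cite{HM} reached the same conclusion from the
Cohen--Macaulayness of one module $I^r/I^q$ with $1\le r<q$ and $q\ge3$.

Much less is known for other ideals. For a prime ideal of height two in a
regular local ring of dimension three \cite{Hu}, and for the ideal of a set of
points in $\PP^2$ (see \cite{GGSV}), a Cohen--Macaulay square already forces a
complete intersection. In higher codimension there is the following question
of Huneke. It is studied in \cite{HKV}, where it is phrased in terms of
symbolic powers.

\begin{quest-q}[Huneke]
Let $P$ be a prime ideal of height $c$ in a regular local ring $R$ of dimension
$c+1$. If $R/P^{\ell}$ is Cohen--Macaulay for all $\ell\le c$, is $P$ a complete
intersection?
\end{quest-q}

A related problem, going back to Vasconcelos, is whether $R/I$ has to be
Gorenstein when $R/I$ and $R/I^2$ are Cohen--Macaulay. Huneke and Ulrich
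\cite{HU} proved this for licci ideals. Mantero and Xie \cite{MX} showed that it
fails for ten general points in $\PP^5$, an example found with the help of
Migliore, and also for prime ideals. Their examples are the closest
predecessors of ours, but they concern only the square.

For edge ideals, the bound ``height'' of \cite{CRTY} turned out to be
replaceable by the constant $3$. Our purpose is to decide whether something
similar happens in general.

\begin{quests-q}
Let $I$ be a radical ideal, or even a prime ideal.
\begin{enumerate}
\item Is there an integer $m$, independent of $R$ and $I$, such that $I$ is a
complete intersection whenever $R/I,\ldots,R/I^m$ are Cohen--Macaulay?
\item Is there an integer $m$ for which this hypothesis at least makes $R/I$
Gorenstein?
\item If not, how fast must $m$ grow with the height of $I$?
\end{enumerate}
\end{quests-q}

Our main theorem answers the first two questions in the negative, and gives a
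linear lower bound for the third.

\begin{thm-q}[See Theorem \ref{Main}]
Let $K$ be an algebraically closed field of characteristic zero. Let $m\ge2$
and $c\ge10^8m$ be integers. Then there is a finite set of points in $\PP^c_K$
whose ideal $I\subseteq R$ satisfies the following conditions$:$
\begin{enumerate}
\item $R/I^{\ell}$ is Cohen--Macaulay for $\ell=1,\ldots,m$.
\item $R/I^{m+1}$ is not Cohen--Macaulay.
\item $R/I$ is not Gorenstein. In particular, $I$ is not a complete
intersection.
\end{enumerate}
\end{thm-q}

So the first power that is not Cohen--Macaulay can have any prescribed
exponent $\ge 3$. Restricting to prime ideals does not change this.

\begin{cor-q}[See Corollary \ref{Prime}]
For $m\ge2$ and $c\ge10^8m$, there is a prime ideal of height $c$ in a regular
local ring of dimension $c+1$ that satisfies $(1)$, $(2)$ and $(3)$.
\end{cor-q}

In particular, the bound $c$ in Huneke's question cannot be replaced by a
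constant, nor by any function of smaller order than $c$. We do not settle
Huneke's question itself. If its answer is affirmative, then his bound is
optimal up to a constant factor. We have not tried to optimize the constant
$10^8$.

Our points lie on the Segre variety $\PP^1\times\PP^{b-1}$, and they form a
union of eight products of complete intersections. In Section 2 we show that
$8b$ general forms in $b$ variables have only Koszul syzygies up to a degree
proportional to $b$. This lets us treat the equations of the eight complete
intersections as independent variables in all the degrees where they interact.
In Section 3 we filter by the powers of the ideal of the Segre variety, and we
reduce the equality $I^{(\ell)}=I^{\ell}$ to a generation property and a gap in
the degrees of certain syzygies. In Section 4 we verify these two conditions.

\section{Preliminaries}

From now on, $K$ is an algebraically closed field of characteristic zero and
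$S=K[u_1,\ldots,u_b]$, where $b\ge2$. For an integer $k$ we put
$k_+=\max\{k,0\}$.

\subsection{Ideals of points}
Let $I\subseteq R$ be the ideal of a finite set of points. Its symbolic power
$I^{(\ell)}$ is the saturation of $I^{\ell}$. Since $\dim R/I=1$, the ring
$R/I^{\ell}$ is Cohen--Macaulay if and only if $I^{(\ell)}=I^{\ell}$.

We use two standard facts about an ideal $Q$ of a polynomial ring that is
generated by a regular sequence of forms. First, all powers $Q^l$ are unmixed.
Second, if the forms have the same degree $D$, then the second module in the
minimal free resolution of the quotient by $Q^l$ is generated in degree
$(l+1)D$.

\subsection{Sequences that are regular in low degrees}
We call a sequence $q_1,\ldots,q_r$ of forms of degree $D$ in $S$
\emph{$T$-regular} if its first Koszul homology vanishes in all degrees
$\le T$. By semicontinuity of ranks, this is an open condition on the
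coefficients. Let $A=K[z_1,\ldots,z_r]$ with $\deg z_\nu=D$, and make $S$ an
$A$-algebra by $z_\nu\mapsto q_\nu$.

\begin{lemma}\label{transfer}
Suppose that $q_1,\ldots,q_r$ is $T$-regular. All modules below are
nonnegatively graded.
\begin{enumerate}
\item The functor $-\otimes_AS$ is exact in degrees $\le T$.
\item Let $\cN$ be an $A$-module, and let $\cN\otimes_AS\to N$ be a map of
$S$-modules that is bijective in degrees $\le T$. Then
$\Tor_p^S(N,K)_e\cong\Tor_p^A(\cN,K)_e$ for all $p$ and all $e\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first Koszul homology is $\Tor_1^A(S,K)$. Hence a minimal free cover
$G\to S$ over $A$ is bijective in degrees $\le T$. Then so is
$M\otimes_AG\to M\otimes_AS$ for every $M$, and (1) follows.

Let $\mathbb F$ be a nonnegatively graded free resolution of $\cN$. By (1), the
map $\mathbb F\otimes_AS\to N$ is a quasi-isomorphism in degrees $\le T$. It
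remains so after tensoring with the Koszul complex on $u_1,\ldots,u_b$. This
gives (2).
\end{proof}

\subsection{The ideal of the Segre variety}\label{segre}
Let $R=K[x_1,\ldots,x_b,y_1,\ldots,y_b]$, and let $\frd\subseteq R$ be the ideal
generated by the minors $x_py_q-x_qy_p$. It is prime, and its powers are
primary; see \cite{DEP} or \cite[Section 9]{BV}. With new variables
$\sigma,v_1,\ldots,v_b$, we define
\[
\varphi\colon R\to S[\sigma,v_1,\ldots,v_b],\qquad
x_p\mapsto u_p,\quad y_p\mapsto\sigma u_p+v_p .
\]
For $f\in R$, let $f^{[j]}$ be the part of $\varphi(f)$ of degree $j$ in the
$v_p$, and put $\pi(f)=f^{[0]}$. Thus $\pi\colon R\to S[\sigma]$ is a ring
homomorphism.

We grade $S[\sigma]$ by the degree in the $u_p$, and we write
$S[\sigma]_{\le a}$ for the free $S$-module of polynomials of $\sigma$-degree
at most $a$. Then $\pi(R_a)$ is the part of degree $a$ of $S[\sigma]_{\le a}$.

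The map $\varphi$ sends $x_py_q-x_qy_p$ to $u_pv_q-u_qv_p$. Let $W_j$ be the
$K$-span of the products of $j$ of these latter minors. A form
$f\in\frd^j$ of degree $a+2j$ can be written as $f=\sum_\nu\delta_\nu f_\nu$,
where each $\delta_\nu$ is a product of $j$ minors and $f_\nu\in R_a$. Then
\begin{equation}\label{lead}
f^{[j]}=\sum_\nu\varphi(\delta_\nu)\,\pi(f_\nu)\in\pi(R_a)W_j .
\end{equation}
Every element of $\pi(R_a)W_j$ arises in this way.

\begin{lemma}\label{order}
An element $f\in R$ lies in $\frd^j$ if and only if $f^{[i]}=0$ for all $i<j$.
\end{lemma}

\begin{proof}
The ``only if'' part is clear. For the converse, put $s=y_1/x_1$ and
$w_p=y_p-sx_p$. Then $\frd R[x_1^{-1}]=(w_2,\ldots,w_b)$. Composing $\varphi$
with $v_1\mapsto0$ gives an isomorphism
$R[x_1^{-1}]\to S[u_1^{-1},\sigma,v_2,\ldots,v_b]$ under which $s\mapsto\sigma$
and $w_p\mapsto v_p$. Hence $f\in\frd^jR[x_1^{-1}]\cap R$. This ideal equals
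$\frd^j$, because $\frd^j$ is primary.
\end{proof}

\subsection{The polarization operator}
Let $E_j$ be the free $S$-module of forms of degree $j$ in $v_1,\ldots,v_b$,
graded by the degree in the $u_p$. The operator
$\partial=\sum_pu_p\,\partial/\partial v_p$ is an $S$-linear map
$E_j\to E_{j-1}$ that raises degrees by one. For $j\ge1$ we put
$C_j=E_{j-1}/\partial E_j$.

\begin{lemma}\label{sl2}
Let $j\ge1$.
\begin{enumerate}
\item The kernel of $\partial\colon E_j\to E_{j-1}$ is $SW_j$.
\item $C_j$ is concentrated in degrees $0,\ldots,j-1$, and $(C_j)_0\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is classical. The operator $\partial$ is the raising operator of an action
of $\mathfrak{sl}_2$ on $S[v_1,\ldots,v_b]$, and $(E_j)_d$ has weight $d-j$. So
$(E_j)_d\to(E_{j-1})_{d+1}$ is injective for $d<j$ and surjective for
$d\ge j-1$. This gives (2). For $d\ge j$, Pieri's formula shows that the kernel
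is the irreducible $\mathrm{GL}_b$-module of shape $(d,j)$. It contains the
nonzero submodule $S_{d-j}W_j$, and (1) follows.
\end{proof}

\section{Syzygies of general forms in low degrees}

Fr\"oberg's conjecture predicts that general forms have only Koszul syzygies in
low degrees. For forms of degree $D$, it is known in degree $D+1$ \cite{HL},
and up to degree $2D-1$ in sufficiently many variables \cite{BDL}. We need a
range of degrees that grows with the number of variables, but only for a linear
number of forms. The goal of this section is the following theorem.

\begin{thm}\label{general}
Let $t,g\ge1$, $b\ge2\cdot10^6\,t$ and $r\le8b$. Then $r$ general forms of
degree $3g$ in $S$ form a $gt$-regular sequence.
\end{thm}

We use sparse forms whose supports expand. Arguments with expansion and closure
are familiar from coding theory \cite{SS} and proof complexity \cite{AR}, and
we borrow them from there.

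\begin{proof}
By openness it is enough to find one example. We may assume that $g=1$. Indeed,
$S$ is free over $K[u_1^g,\ldots,u_b^g]$, so the substitution
$u_p\mapsto u_p^g$ turns a $t$-regular sequence into a $gt$-regular one.

We consider cubics $f_1,\ldots,f_r$, each written as a sum of four products of
three variables. We call these four products the \emph{terms} of $f_\nu$, and
their twelve factors the \emph{entries} of $f_\nu$.

\begin{description}
\item[Claim 1] The entries can be chosen so that, for $1\le s\le t$, any $s$ of
the cubics involve more than $10s$ distinct variables.
\end{description}

Choose all entries independently and uniformly at random. If $s$ given cubics
involve at most $10s$ variables, then at least $2s$ of their $12s$ entries
repeat an earlier entry. This has probability at most
\[
\binom{12s}{2s}\Big(\frac{12s}{b}\Big)^{2s}\le\Big(\frac{72\mathrm{e}s}{b}\Big)^{2s}.
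\]
There are at most $(8\mathrm{e}b/s)^s$ ways to choose $s$ cubics, and
$8\cdot72^2\mathrm{e}^3<10^6$. So the probability that the claim fails is at most
$\sum_{s=1}^t(10^6s/b)^s\le\sum_{s=1}^t2^{-s}<1$. We fix a choice as in Claim 1.

\begin{description}
\item[Claim 2] Any $s\le t$ of the cubics form a regular sequence.
\end{description}

Among their $12s$ entries, fewer than $2s$ repeat an earlier one. Hence fewer
than $4s$ entries are variables that occur more than once, and some cubic $f$
has at most three such entries. One term of $f$ is therefore a product of three
variables that occur nowhere else in the $s$ cubics. As a polynomial in these
three variables, $f$ has leading coefficient $1$. So $f$ is a nonzerodivisor
modulo the other $s-1$ cubics, and the claim follows by induction on $s$.

\smallskip
Now consider the equivalence relation on monomials of degree $\le t$ generated
by $w\mu\sim w\mu'$, where $w$ is a monomial and $\mu,\mu'$ are terms of the
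same cubic. To a basis element $w\,e_{\nu_1}\wedge\cdots\wedge e_{\nu_p}$ of
degree $\le t$ of the Koszul complex, we assign the class of
$w\mu_1\cdots\mu_p$, where $\mu_i$ is any term of $f_{\nu_i}$. The differential
preserves classes. So in degrees $\le t$, the Koszul complex is a direct sum of
subcomplexes indexed by the classes.

\begin{description}
\item[Claim 3] The summand of each class involves fewer than $t$ of the cubics.
\end{description}

Take a monomial $w_0$ in the class. Start with the set $V$ of variables dividing
$w_0$ and with $\Gamma=\emptyset$. As long as some $f_\nu$ with
$\nu\notin\Gamma$ has a term whose variables all lie in $V$, add $\nu$ to
$\Gamma$ and add the variables of $f_\nu$ to $V$. Each step adds at most nine
variables. After $t$ steps we would have $t$ cubics involving at most $10t$
variables, contrary to Claim 1. So the process stops with $\sharp\Gamma<t$.

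By construction, every monomial equivalent to $w_0$ has all its variables in
the final set $V$. Hence only the $e_\nu$ with $\nu\in\Gamma$ occur in the
summand. This proves Claim 3.

\smallskip
Each summand is thus a direct summand of the Koszul complex on some
$\{f_\nu\}_{\nu\in\Gamma}$ with $\sharp\Gamma<t$. By Claim 2 it has no first
homology, and the proof is complete.
\end{proof}

\section{Symbolic powers of ideals of points on the Segre variety}

Let $F_1,\ldots,F_h\in K[\sigma]$ be pairwise coprime squarefree polynomials of
positive degree. Let $Q_1,\ldots,Q_h\subseteq S$ be radical ideals, each
generated by a regular sequence of $b-1$ forms. For a root $\rho$ of $F_i$, put
\[
\frq_{i,\rho}=(y_1-\rho x_1,\ldots,y_b-\rho x_b)+Q_i(x)R,
\]
where $Q_i(x)$ is obtained from $Q_i$ by substituting $x_p$ for $u_p$. Then
\begin{equation}\label{defI}
I=\bigcap_{i,\rho}\frq_{i,\rho}\subseteq R
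\end{equation}
is the ideal of the finite set
$\bigcup_iV(F_i)\times V(Q_i)\subseteq\PP^1\times\PP^{b-1}\subseteq\PP^{2b-1}$.
In particular, $\frd\subseteq I$. For $n\ge1$ and $a\ge0$ we put
\[
\fra_n=\bigcap_{i=1}^h(F_i,Q_i)^n\subseteq S[\sigma],\qquad
N(n,a)=\fra_n\cap S[\sigma]_{\le a}.
\]
Each $N(n,a)$ is a finitely generated graded $S$-module. In this section we
prove the following criterion.

\begin{thm}\label{criterion}
Let $m\ge1$, and suppose that the following conditions hold for all $a\ge0$$:$
\begin{enumerate}
\item[(A)] $N(n,a)_a\subseteq\pi((I^n)_a)$ for $1\le n\le m$.
\item[(B)] $\Tor_1^S(N(n,a),K)_e=0$ for $1\le n\le m-1$ and $a+2\le e\le a+m$.
\end{enumerate}
Then $I^{(\ell)}=I^{\ell}$ for all $\ell\le m$.
\end{thm}

We need two lemmas. The first describes the symbolic powers.

\begin{lemma}\label{symbolic}
An element $f\in R$ lies in $I^{(\ell)}$ if and only if, for every $j<\ell$, the
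coefficients of $f^{[j]}$ as a form in the $v_p$ lie in $\fra_{\ell-j}$. In
particular, $I=\pi^{-1}(\fra_1)$ and $\pi(I_a)=N(1,a)_a$.
\end{lemma}

\begin{proof}
The $\frq_{i,\rho}$ are radical complete intersections without common minimal
primes. Hence $I^{(\ell)}=\bigcap\frq_{i,\rho}^{\ell}$. Write $v$ for
$v_1,\ldots,v_b$. We have
\[
\frq_{i,\rho}^{\ell}=\varphi^{-1}\big((\sigma-\rho,Q_i,v)^{\ell}\big).
\]
Indeed, $\varphi(\frq_{i,\rho})\subseteq(\sigma-\rho,Q_i,v)$. Conversely,
setting $\sigma=\rho$ turns $\varphi$ into an isomorphism $R\to S[v]$ that
carries $\frq_{i,\rho}$ onto $(Q_i,v)$.

The ideals $(\sigma-\rho,Q_i,v)$ are pairwise comaximal as $\rho$ runs through
the roots of $F_i$. So $I^{(\ell)}=\varphi^{-1}(\bigcap_i(F_i,Q_i,v)^{\ell})$.
Expanding in $v$ gives the assertion.
\end{proof}

The second lemma explains the range of degrees in (B). For a graded
$S$-submodule $N\subseteq S[\sigma]$, we regard $N\otimes_SE_j$ as the module of
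forms of degree $j$ in the $v_p$ with coefficients in $N$. For $j\ge1$ we put
\[
Z(N,j,a)=\{\xi\in(N\otimes_SE_j)_{a+j}\;:\;\partial\xi=0\}.
\]
This space contains $N_aW_j$.

\begin{lemma}\label{Key}
We have $Z(N,j,a)/N_aW_j\cong\Tor_1^S(N,C_j)_{a+j+1}$. This space is zero if
$\Tor_1^S(N,K)_e=0$ for $a+2\le e\le a+j+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{sl2}(1), the module $N\otimes_S\partial E_j$ is the quotient of
$N\otimes_SE_j$ by $NW_j$, with degrees raised by one. The part of $NW_j$ of
degree $a+j$ is $N_aW_j$. Since $E_{j-1}$ is free, the kernel of
$N\otimes_S\partial E_j\to N\otimes_SE_{j-1}$ is $\Tor_1^S(N,C_j)$. This gives
the isomorphism.

By Lemma \ref{sl2}(2), $C_j$ has a finite filtration whose factors are of the
form $K(-d)$ with $0\le d\le j-1$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{criterion}$]
Fix $\ell\le m$. Since $\frd^{\ell}\subseteq I^{\ell}\subseteq I^{(\ell)}$, it
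is enough to show that
\[
I^{(\ell)}\cap\frd^j\subseteq I^{\ell}+\frd^{j+1}\qquad(0\le j<\ell).
\]
Let $f\in I^{(\ell)}\cap\frd^j$ be a nonzero form, of degree $a+2j$ say. Put
$n=\ell-j$ and $N=N(n,a)$.

By \eqref{lead}, $f^{[j]}$ has $\sigma$-degree at most $a$ and is killed by
$\partial$. By Lemma \ref{symbolic}, its coefficients lie in $\fra_n$. If $j=0$,
this says that $f^{[0]}\in N_a$. If $j\ge1$, it says that
$f^{[j]}\in Z(N,j,a)$. In that case $n\le m-1$ and $j+1\le m$, so (B) and Lemma
\ref{Key} give $f^{[j]}\in N_aW_j$.

In both cases, (A) shows that $f^{[j]}=\sum_\nu\varphi(\delta_\nu)\pi(f_\nu)$,
where each $\delta_\nu$ is a product of $j$ minors and $f_\nu\in(I^n)_a$. Put
$f'=\sum_\nu\delta_\nu f_\nu$. Then $f'\in\frd^jI^n\subseteq I^{\ell}$ and
$(f-f')^{[i]}=0$ for all $i\le j$. Lemma \ref{order} yields
$f-f'\in\frd^{j+1}$.
\end{proof}

\section{Non-Gorenstein ideals with many Cohen--Macaulay powers}

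In this section we prove the main theorem. Fix $m\ge2$, and put
\[
g=m-1,\qquad D=3g,\qquad T=8gm .
\]
Let $b\ge16\cdot10^6\,m$. Choose pairwise coprime squarefree monic polynomials
$F_1,\ldots,F_8\in K[\sigma]$ of degree $g$. Choose forms $q_{i,p}\in S_D$, for
$1\le i\le8$ and $1\le p\le b-1$, such that
\begin{enumerate}
\item[(a)] the $8(b-1)$ forms $q_{i,p}$ form a $T$-regular sequence, and
\item[(b)] each $Q_i=(q_{i,1},\ldots,q_{i,b-1})$ is a radical ideal of height
$b-1$.
\end{enumerate}
General forms satisfy (a) by Theorem \ref{general} with $t=8m$, and they
satisfy (b) by Bertini's theorem. Let $I$ be the ideal \eqref{defI} defined by
these data. It is the ideal of $8gD^{b-1}$ points in $\PP^{2b-1}$.

\begin{thm}\label{Example}
For this ideal $I$, the ring $R/I^{\ell}$ is Cohen--Macaulay for $\ell\le m$ and
is not Cohen--Macaulay for $\ell=m+1$. Moreover, $R/I$ is not Gorenstein.
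\end{thm}

\subsection{A multigraded model}
Let $A=K[z_{i,p}]$, and map it to $S$ by $z_{i,p}\mapsto q_{i,p}$. We call
$\mathbf z_i=(z_{i,1},\ldots,z_{i,b-1})$ the $i$th \emph{block} of variables.
For an exponent vector $\alpha$, let $k_i(\alpha)$ be the degree of
$z^{\alpha}$ in the $i$th block, and let $|\alpha|=\sum_ik_i(\alpha)$. Given
$n\ge1$, we put
\[
F^{(\alpha)}=\prod_{i=1}^8F_i^{(n-k_i(\alpha))_+},\qquad
\theta(\alpha)=\sum_{i=1}^8(n-k_i(\alpha))_+ .
\]
Then $\deg F^{(\alpha)}=g\,\theta(\alpha)$ and
\begin{equation}\label{theta}
\theta(\alpha)=8n-|\alpha|+\sum_{i=1}^8(k_i(\alpha)-n)_+ .
\end{equation}

For $a\ge0$, we define multigraded $A$-modules $\cN=\cN(n,a)$ and $\cC$ by the
exact sequence
\begin{equation}\label{four}
0\to\cN\to A[\sigma]_{\le a}\to
\cQ=\bigoplus_{i=1}^8A[\sigma]/(F_i,\mathbf z_i)^n\to\cC\to0 .
\end{equation}
By the Chinese remainder theorem, $\cQ_\alpha=K[\sigma]/(F^{(\alpha)})$. Hence
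$\cN_\alpha$ is the space of multiples of $F^{(\alpha)}$ of degree at most $a$,
and
\begin{equation}\label{dimC}
\dim_K\cC_\alpha=(g\,\theta(\alpha)-a-1)_+ .
\end{equation}
Expansion in powers of $F_i$ gives isomorphisms
\begin{equation}\label{adic}
\frac{A[\sigma]}{(F_i,\mathbf z_i)^n}\cong
\bigoplus_{l=1}^n\big(A/(\mathbf z_i)^l\big)^{\oplus g},\qquad
\frac{S[\sigma]}{(F_i,Q_i)^n}\cong\bigoplus_{l=1}^n\big(S/Q_i^l\big)^{\oplus g}
\end{equation}
of $A$-modules and of $S$-modules, respectively.

Now tensor \eqref{four} with $S$. By (a) and Lemma \ref{transfer}, the map
$\cN(n,a)\otimes_AS\to N(n,a)$ is bijective in degrees $\le T$, and
\begin{equation}\label{compare}
\Tor_p^S(N(n,a),K)_e\cong\bigoplus_{D|\alpha|=e}\Tor_p^A(\cN(n,a),K)_\alpha
\qquad(e\le T).
\end{equation}

\begin{lemma}\label{model}
Let $\cN=\cN(n,a)$.
\begin{enumerate}
\item If $a<6gn$, then $\cN_\alpha=0$ for $|\alpha|\le2n$.
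\item If $a\ge6gn+2g-1$, then $\Tor_1^A(\cN,K)_\alpha=0$ for $|\alpha|\ge2n+1$.
\item If $n=1$ and $a=8g-2$, then $\Tor_1^A(\cN,K)_\alpha\ne0$ for
$z^{\alpha}=z_{1,1}z_{2,1}z_{3,1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $|\alpha|\le2n$, then $\theta(\alpha)\ge6n$ by \eqref{theta}. So
$\deg F^{(\alpha)}>a$.

Since $A[\sigma]_{\le a}$ is free, \eqref{four} gives an exact sequence
\begin{equation}\label{tors}
\Tor_3^A(\cQ,K)\to\Tor_3^A(\cC,K)\to\Tor_1^A(\cN,K)\to\Tor_2^A(\cQ,K).
\end{equation}
We use it for the other two assertions.

(2) By \eqref{adic}, $\Tor_2^A(\cQ,K)_\alpha=0$ for $|\alpha|>n+1$. So it
suffices to show that $\Tor_3^A(\cC,K)_\alpha=0$. We compute this with the
Koszul complex of $\cC$ in degree $\alpha$. Its $p$th term is the direct sum of
the spaces $\cC_{\alpha-\Sigma}$, where $\Sigma$ runs through the sets of $p$
variables dividing $z^{\alpha}$. Here we identify $\Sigma$ with its exponent
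vector.

\begin{description}
\item[Claim] If $\Tor_3^A(\cC,K)_\alpha\ne0$, then $\cC_\beta\ne0$ for some
$\beta$ with $\theta(\beta)\le6n+2$.
\end{description}

First suppose that $k_i(\alpha)\le n$ for all $i$. For $\sharp\Sigma=3$,
equation \eqref{theta} gives $\theta(\alpha-\Sigma)=8n-|\alpha|+3\le6n+2$, and
the claim follows.

Next suppose that $k_i(\alpha)>n$ for some $i$. Choose a variable $z$ of the
$i$th block that divides $z^{\alpha}$. Consider the sets $\Sigma$ with
$z\notin\Sigma$ and $k_i(\alpha-\Sigma)>n$. For each of them, multiplication by
$z$ is a bijection $\cC_{\alpha-(\Sigma\cup\{z\})}\to\cC_{\alpha-\Sigma}$,
because both degrees have the same polynomial $F^{(\cdot)}$. This family of sets
is closed under taking subsets. So the terms indexed by these $\Sigma$ and by
the sets $\Sigma\cup\{z\}$ form a subcomplex. It is the mapping cone of an
isomorphism, and hence it is exact.

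The quotient complex therefore has the same homology as the Koszul complex, and
all its terms $\cC_\beta$ satisfy $k_i(\beta)\le n$. The other blocks satisfy
$\sum_{l\ne i}k_l(\beta)\le|\alpha|-n-1$. Hence
\[
\sum_{l=1}^8(k_l(\beta)-n)_+\le\Big(\sum_{l\ne i}k_l(\beta)-n\Big)_+
\le|\alpha|-2n-1 .
\]
In homological degree $3$ we have $|\beta|=|\alpha|-3$. So \eqref{theta} gives
$\theta(\beta)\le6n+2$, and the claim is proved.

Since $(6n+2)g\le a+1$, equation \eqref{dimC} shows that $\cC_\beta=0$ whenever
$\theta(\beta)\le6n+2$. This proves (2).

(3) Here \eqref{dimC} shows that $\cC=K$, concentrated in degree $0$. So
$\Tor_3^A(\cC,K)_\alpha\ne0$. On the other hand, by \eqref{adic}, every
multidegree occurring in $\Tor_3^A(\cQ,K)$ involves only one block. Thus
$\Tor_3^A(\cQ,K)_\alpha=0$, and (3) follows from \eqref{tors}.
\end{proof}

\subsection{Cohen--Macaulayness of the first $m$ powers}
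We verify the two conditions of Theorem \ref{criterion}. The model covers the
range $a\le8gn-2$. For larger $a$ the eight pieces no longer interact, since by
the Chinese remainder theorem the sequence
\begin{equation}\label{large}
0\to N(n,a)\to S[\sigma]_{\le a}\to
\bigoplus_{i=1}^8S[\sigma]/(F_i,Q_i)^n\to0\qquad(a\ge8gn-1)
\end{equation}
is exact. We write $q^{\alpha}$ for the image of $z^{\alpha}$ in $S$.

\begin{lemma}\label{span}
Let $1\le n\le m$ and $a\ge0$. The space $N(n,a)_a$ is spanned by the elements
\begin{equation}\label{gens}
q^{\alpha}F^{(\alpha)}\sigma^sw,
\end{equation}
where $k_i(\alpha)\le n$ for all $i$, $0\le s\le a-(8n-|\alpha|)g$, and $w\in S$
is a monomial of degree $a-3g|\alpha|$.
\end{lemma}

\begin{proof}
If $a\le8gn-2$, then $a\le T$, so $N(n,a)_a$ is the image of
$(\cN(n,a)\otimes_AS)_a$. This gives the assertion, except for the condition
$k_i(\alpha)\le n$. That condition can be arranged by moving the surplus factors
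$q_{i,p}$ into $w$, which does not change $F^{(\alpha)}$.

Let $a\ge8gn-1$, and put $F=F_1\cdots F_8$. Then
\[
\fra_n/(F^n)\cong\bigoplus_{i=1}^8(F_i,Q_i)^n/(F_i^n).
\]
As an $S$-module, the $i$th summand is generated by the elements
$q^{\alpha}F_i^{n-l}\sigma^s$, where $1\le l\le n$, $0\le s<g$, and
$q^{\alpha}$ is a product of $l$ generators of $Q_i$.

Multiply these elements by $(F/F_i)^n$. This is a unit modulo $F_i^n$ and is
zero in the other summands. We obtain generators
$q^{\alpha}F^{(\alpha)}\sigma^s$ of $\fra_n/(F^n)$ whose $\sigma$-degree is at
most $8gn-1\le a$. Together with the elements $F^n\sigma^s$ of $\sigma$-degree
at most $a$, they generate $N(n,a)$ over $S$.
\end{proof}

\begin{lemma}\label{condA}
Condition {\rm(A)} holds. Moreover, $I_a=\frd_a$ for $a<6g$.
\end{lemma}

\begin{proof}
Take an element \eqref{gens}, and put $k=|\alpha|$. The conditions on $s$ and
$w$ imply that
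\[
a\ge\max\{(8n-k)g,\;3gk\}.
\]
For $n=1$ the right-hand side is at least $6g$. So $\pi(I_a)=0$ for $a<6g$, and
the second assertion follows from Lemma \ref{order}.

List the $k$ factors of $q^{\alpha}$ block by block, and deal them cyclically
into $n$ piles. Since $k_i(\alpha)\le n$, no pile receives two factors from the
same block. Let $r_\nu$ be the size of the $\nu$th pile. Let $\xi_\nu$ be the
product of the forms in this pile and of the polynomials $F_i$ for the
$8-r_\nu$ blocks that do not occur in it. Then $\xi_\nu\in\fra_1$ and
$\xi_1\cdots\xi_n=q^{\alpha}F^{(\alpha)}$.

The element $\xi_\nu$ has $\sigma$-degree $(8-r_\nu)g$ and degree $3gr_\nu$. Let
$d_\nu$ be the larger of these two numbers. It is the first when $r_\nu\le2$,
and the second when $r_\nu\ge2$. The sizes $r_\nu$ differ by at most one, so
they are either all $\le2$ or all $\ge2$. Consequently,
\[
d_1+\cdots+d_n=\max\{(8n-k)g,\;3gk\}\le a .
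\]

Choose integers $a_\nu\ge d_\nu$ with sum $a$. We can distribute the factors of
$\sigma^sw$ among the $\xi_\nu$ so that the $\nu$th product has degree exactly
$a_\nu$ and $\sigma$-degree at most $a_\nu$. This product lies in
$N(1,a_\nu)_{a_\nu}=\pi(I_{a_\nu})$. Hence the element \eqref{gens} lies in
$\pi((I^n)_a)$, and Lemma \ref{span} gives (A).
\end{proof}

\begin{lemma}\label{condB}
Condition {\rm(B)} holds.
\end{lemma}

\begin{proof}
Let $1\le n\le m-1$ and $a+2\le e\le a+m$.

First suppose that $a\ge8gn-1$. By \eqref{large} and \eqref{adic}, the space
$\Tor_1^S(N(n,a),K)$ is a direct sum of spaces $\Tor_2^S(S/Q_i^l,K)$ with
$l\le n$. These are concentrated in the degrees
\[
(l+1)D\le6gn\le a<e .
\]

Next suppose that $a\le8gn-2$. Then $e\le8g(m-1)+m-2\le T$. By \eqref{compare},
it suffices to show that $\Tor_1^A(\cN(n,a),K)_\alpha=0$ when $3g|\alpha|=e$.
If $|\alpha|\le2n$, then $a<e\le6gn$, and Lemma \ref{model}(1) applies. If
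$|\alpha|\ge2n+1$, then
\[
a\ge e-m\ge3g(2n+1)-(g+1)=6gn+2g-1,
\]
and Lemma \ref{model}(2) applies.
\end{proof}

\begin{remark}
The parameters are chosen so that the two degrees $(8-r)g$ and $3gr$ agree at
$r=2$. Agreement at an integer is what gives (A). It is important that this
integer is not $1$. For example, with only four pairs $(F_i,Q_i)$ the degrees
agree at $r=1$, and the Koszul relations of $Q_1$ violate (B) for $n=1$,
$a=2D-2$ and $e=2D$.
\end{remark}

\subsection{Non-Cohen--Macaulayness of the next power}

\begin{lemma}\label{next}
We have $I^{(m+1)}\ne I^{m+1}$.
\end{lemma}

\begin{proof}
Put $a=8g-2$ and $N=N(1,a)$. Note that $a+m+1=9g=3D\le T$.

\begin{description}
\item[Claim] $\Tor_1^S(N,C_m)_{9g}\ne0$.
\end{description}

Let $C'\subseteq C_m$ be the part of positive degree. By Lemma \ref{sl2}(2), it
is concentrated in degrees $1,\ldots,g$, and $C_m/C'$ is a nonzero direct sum of
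copies of $K$. Consider the exact sequence
\[
\Tor_1^S(N,C_m)_{9g}\to\Tor_1^S(N,C_m/C')_{9g}\to(N\otimes_SC')_{9g}.
\]
The middle term is nonzero by Lemma \ref{model}(3) and \eqref{compare}. By
\eqref{compare} with $p=0$, the module $N$ has no minimal generator in degrees
$8g,\ldots,9g-1$, since none of these is a multiple of $D$. So the right-hand
term is zero, and the claim follows.

\smallskip
By Lemma \ref{Key}, there is an element $\xi\in Z(N,m,a)$ with
$\xi\notin N_aW_m$. Applying Lemma \ref{sl2}(1) to the coefficient of each power
of $\sigma$, we get $\xi\in\pi(R_a)W_m$. So $\xi=f^{[m]}$ for a form
$f\in\frd^m$ of degree $a+2m$. Lemmas \ref{order} and \ref{symbolic} show that
$f\in I^{(m+1)}$.

Suppose that $f\in I^{m+1}$. By Lemma \ref{condA}, we can write $I=\frd+J$, where
$J$ is generated in degrees $\ge6g$. For $l\ge2$, the ideal $\frd^{m+1-l}J^l$ is
generated in degrees at least $2(m-1)+12g>a+2m$. Hence $f\in\frd^mI$. Then
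\eqref{lead} gives $\xi\in\pi(I_a)W_m=N_aW_m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Example}$]
Theorem \ref{criterion} and Lemmas \ref{condA} and \ref{condB} show that
$R/I^{\ell}$ is Cohen--Macaulay for $\ell\le m$. By Lemma \ref{next},
$R/I^{m+1}$ is not.

By Lemma \ref{symbolic} and \eqref{large} with $n=1$, we have
\[
\dim_K(R/I)_a=8g\,\dim_K(S/Q_1)_a\qquad(a\ge8g-1).
\]
The $h$-vector of $S/Q_1$ ends with the entry $1$ in degree $(b-1)(D-1)$, and
this degree is at least $8g$. So the $h$-vector of $R/I$ ends with the entry
$8g>1$. Thus $R/I$ is not Gorenstein.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{Main}
Let $m\ge2$ and $c\ge10^8m$. There is a finite set of points in $\PP^c_K$ whose
ideal $I\subseteq R$ satisfies the following conditions$:$
\begin{enumerate}
\item $R/I^{\ell}$ is Cohen--Macaulay for $\ell=1,\ldots,m$.
\item $R/I^{m+1}$ is not Cohen--Macaulay.
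\item $R/I$ is not Gorenstein.
\end{enumerate}
\end{thm}

\begin{proof}
Put $b=\lfloor(c+1)/2\rfloor$, so that $b\ge16\cdot10^6\,m$. If $c=2b-1$, this is
Theorem \ref{Example}. If $c=2b$, adjoin a variable $y_0$ and take the ideal
$I+(y_0)$. As in \cite[Corollary 2.4]{RTY}, we have
\[
R[y_0]/(I+(y_0))^{\ell}\cong R/I^{\ell}\oplus R/I^{\ell-1}\oplus\cdots\oplus R/I
\]
as $R$-modules. So the three conditions are preserved.
\end{proof}

\begin{remark}
For these ideals, every module $I^r/I^q$ with $1\le r<q\le m$ is
Cohen--Macaulay, being a nonzero submodule of $R/I^q$. So the theorem of H\`a
and Minh \cite{HM} does not extend to general radical ideals either, whatever
constant replaces $3$. Adjoining variables to $R$ gives examples of every
positive dimension.
\end{remark}

\subsection{Prime ideals}
We obtain prime ideals by making the points conjugate over a subfield.

\begin{cor}\label{Prime}
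Let $K_0$ be a field of characteristic zero, and let $m\ge2$ and $c\ge10^8m$.
There are a finitely generated field extension $K_1$ of $K_0$ and a homogeneous
prime ideal $P$ of height $c$ in a polynomial ring in $c+1$ variables over $K_1$
that satisfies the three conditions of Theorem $\ref{Main}$. Its localization at
the homogeneous maximal ideal is a prime ideal of dimension one in a regular
local ring, and it satisfies the same conditions.
\end{cor}

\begin{proof}
As in the proof of Theorem \ref{Main}, we may assume that $c=2b-1$. Take the
coefficients of the monic polynomials $F_i$ and of the forms $q_{i,p}$ to be
indeterminates. Let $L$ be the field that they generate over $K_0$, and let $K$
be its algebraic closure. The conditions imposed on the $F_i$ and the $q_{i,p}$
are nonempty open conditions defined over $\mathbb Q$. So they are satisfied,
and Theorem \ref{Example} applies. By Lemma \ref{symbolic}, the ideal $I$ is
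extended from
\[
I_L=P_1\cap\cdots\cap P_8\subseteq L[x,y],\qquad\text{where }\
P_i=\pi^{-1}\big((F_i,Q_i)L[u,\sigma]\big).
\]

Each $P_i$ is prime. Indeed, $u_1$ is a nonzerodivisor modulo $(F_i,Q_i)$,
because the forms are generic. After inverting $u_1$, we can solve the
equations $F_i=0$ and $q_{i,p}=0$ for the constant term of $F_i$ and for the
coefficients of $u_1^D$. So the quotient is a localization of a polynomial ring
over $K_0$.

The symmetric group on eight letters acts on $L$ by permuting the index $i$. Let
$K_1$ be its fixed field. The group permutes the $P_i$ transitively, so they all
have the same contraction $P$ to $K_1[x,y]$, and $P$ is prime. Since $I_L$ is
stable, Galois descent gives $I_L=PL[x,y]$.

The Cohen--Macaulay and Gorenstein properties of a graded algebra are unchanged
by extension of the base field, and by localization at the homogeneous maximal
ideal. So $P$ and its localization satisfy the three conditions.
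\end{proof}

Our construction gives no information on Gorenstein ideals, and its exponents
are much smaller than the height. We end with the two problems that this leaves.

\begin{quest}
Is there, for every $m$, a radical Gorenstein ideal that is not a complete
intersection and whose first $m$ powers are Cohen--Macaulay? Among radical
ideals of height $c$ that are not complete intersections, is the number of
consecutive Cohen--Macaulay powers $I,I^2,\ldots$ bounded by a linear function
of $c$?
\end{quest}

\end{document}
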